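\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{CP}{Coupling problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\mathrm{Im}}

\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The coupling problem for entire functions]{An elementary solution of the coupling problem for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coupling problem for entire functions, rational interpolation, inverse spectral theory}
\subjclass[2020]{Primary 30D20, 34A55; Secondary 30E05, 37K15}

\begin{abstract}
 We give a short proof of Eckhardt's theorem that the coupling problem for entire functions has exactly one solution for all admissible data.
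 In place of de Branges spaces and their ordering theorem, it uses a Lipschitz estimate for polynomial solutions which is uniform in the degree.
\end{abstract}

\maketitle

\section*{Results}

Fix a set $\sigma\subset\R\backslash\{0\}$ with $\sum_{\lambda\in\sigma}|\lambda|^{-1}<\infty$ and put
\begin{align*}
 W(z) = \prod_{\lambda\in\sigma} \biggl( 1-\frac{z}{\lambda} \biggr), \quad z\in\C.
\end{align*}
We write $\hat{\R}$ for the circle $\R\cup\{\infty\}$.
The following problem, whose {\em data} are a sequence $\eta\in\hat{\R}^\sigma$, goes back to Eckhardt and Teschl \cite{ET}.

\begin{CP}
Determine real entire functions $\Phi_-$ and $\Phi_+$ of exponential type zero with these properties:
\begin{enumerate}
\item[{\em (C)}] For every $\lambda\in\sigma$ one has $\Phi_-(\lambda) = \eta(\lambda) \Phi_+(\lambda)$, which for $\eta(\lambda)=\infty$ stands for $\Phi_+(\lambda)=0$.
\item[{\em (G)}] The function $z\Phi_-(z)\Phi_+(z)/W(z)$ has non-negative imaginary part in the open upper half-plane.
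\item[{\em (N)}] One has $\Phi_-(0) = \Phi_+(0) = 1$.
\end{enumerate}
\end{CP}

\begin{definition}
 The data $\eta$ are admissible if for each $\lambda\in\sigma$ either $\eta(\lambda)=\infty$ or
 \begin{align*}
   \frac{\eta(\lambda)}{\lambda W'(\lambda)} \leq 0.
 \end{align*}
\end{definition}

Our aim is an elementary proof of the main result of Eckhardt \cite{E}.

\begin{theorem}[Existence and Uniqueness]
 For all admissible data $\eta\in\hat{\R}^\sigma$, the coupling problem has exactly one solution.
\end{theorem}

The argument also shows how the solution depends on the data.
Given $f\in\R^\sigma$, we denote by $\eta\E^f$ the data $\lambda\mapsto\eta(\lambda)\E^{f(\lambda)}$, with infinite values left unchanged.
They are admissible whenever $\eta$ is.
The first part of the next statement is again from \cite{E}, while we have not found the second one in the literature.

\begin{proposition}[Stability]
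 Let $(\Phi_-,\Phi_+)$ be the solution for admissible data $\eta$.
 \begin{enumerate}
 \item If admissible data $\eta_k$ tend to $\eta$ at every point of $\sigma$, then the corresponding solutions tend to $(\Phi_-,\Phi_+)$ locally uniformly.
 \item If $(\Psi_-,\Psi_+)$ is the solution for the data $\eta\E^f$ and $f(\lambda)/\lambda$ is bounded, then
 \begin{align}\label{eqnLip}
  \biggl|\frac{\Psi_-(\I y)}{\Psi_+(\I y)} - \frac{\Phi_-(\I y)}{\Phi_+(\I y)}\biggr| \leq |y\, W(\I y)|\, \sup_{\lambda\in\sigma} \biggl|\frac{f(\lambda)}{\lambda}\biggr|, \quad y\in\R.
 \end{align}
 \end{enumerate}
\end{proposition}

\begin{remark}
 As in \cite{E}, there is at most one solution even for inadmissible data.
 Indeed, the function in {\em (G)} has no positive residue, so a solution must satisfy $\Phi_-(\lambda)=\Phi_+(\lambda)=0$ wherever $\eta(\lambda)$ has the wrong sign.
 It therefore also solves the admissible problem in which these values of $\eta$ are replaced by zero.
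\end{remark}

The coupling problem was introduced in \cite{ET} to obtain long-time asymptotics for the Camassa--Holm equation, and it encodes the inverse spectral problem for strings with trace class resolvent \cite{E}.
For the latter reason, an elementary proof of the theorem was considered unlikely in \cite{E}.
The proof given there is the only earlier one known to us.
For uniqueness, it attaches de Branges spaces to each solution, embeds them isometrically in a common $L^2$ space and compares them by Kotani's variant \cite{Ko} of de Branges' ordering theorem \cite{dB}.
For existence, it uses continued fractions when $\sigma$ is finite and then passes to the limit.

We derive uniqueness from the case of finite $\sigma$ as well.
In this case, the theorem and the estimate~\eqref{eqnLip} come from linear algebra and partial fractions.
Now if one discards all zeros outside of $[-r,r]$ from a solution of the general problem, then one is left with the solution of a finite problem with perturbed data.
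The perturbation may be large near $\pm r$, but the estimate~\eqref{eqnLip} divides it by $|\lambda|$, and this makes it negligible along a suitable sequence of radii.
Hence the quotient $\Phi_-/\Phi_+$ is determined by the data, and the solution is in turn determined by this quotient.

Several ingredients are borrowed.
The product representation in Lemma~\ref{lemProd} and the compactness argument in Lemma~\ref{lemComp} are those of \cite{ET}, \cite{E}, and so is the passage from finite to infinite $\sigma$ in the existence proof.
The auxiliary polynomials in Lemma~\ref{lemFin} are Cauchy's classical rational interpolants \cite[Chapter~7]{BG}; combining two neighboring ones corresponds to the choice of a point within the continued fraction in \cite{E}.
Moving norming constants along a path while keeping the spectrum fixed, as we do in Lemma~\ref{lemLip}, is a familiar device in inverse spectral theory; see \cite{PT}.

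\section*{Proofs}

Besides the theorems of Hadamard and Montel, we only need some basic facts about {\em Herglotz--Nevanlinna functions}, by which we mean real meromorphic functions on $\C$ with non-negative imaginary part in the upper half-plane; see \cite[Lecture~27]{Le}.
If such a function is not constant, then its zeros and poles are real and simple, and it is strictly increasing between its poles.
In particular, zeros and poles alternate.
Conversely, a real rational function with real, simple and alternating zeros and poles is a Herglotz--Nevanlinna function if its derivative is positive at one of its zeros, as one sees by adding up the arguments of its linear factors.

We will also consider the coupling problem for subsets of $\sigma$, where $W$ is replaced with the product over the subset.
For $r>0$, let $\sigma_r=\sigma\cap[-r,r]$ and let $W_r$ be the corresponding product.
Since $W/W_r$ is positive on $[-r,r]$, the restriction of admissible data to $\sigma_r$ is admissible for $\sigma_r$.
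Zeros are always counted with multiplicity.

\begin{lemma}\label{lemProd}
 Let $(\Phi_-,\Phi_+)$ be a solution of a coupling problem for $\sigma$.
 The zeros $\mu$ of $\Phi_-\Phi_+$ are real and can be assigned to distinct points $\lambda\in\sigma$ with $|\lambda|\leq|\mu|$.
 Moreover,
 \begin{align}\label{eqnProd}
  \Phi_\pm(z) & = \prod_{\Phi_\pm(\mu)=0} \biggl(1-\frac{z}{\mu}\biggr), & |\Phi_\pm(z)| & \leq \prod_{\lambda\in\sigma} \biggl(1+\frac{|z|}{|\lambda|}\biggr),
 \end{align}
 and the partial products $\Phi_{\pm,r}$ over the zeros in $[-r,r]$ satisfy {\em (G)} for the set $\sigma_r$.
\end{lemma}

\begin{proof}
 The Herglotz--Nevanlinna function $G=z\Phi_-\Phi_+/W$ has $G(0)=0$ and $G'(0)=1$.
 The zeros of $\Phi_-\Phi_+$ consist of the zeros of $G$ other than the origin, together with the points of $\sigma$ that are not poles of $G$.
 We assign a zero of the first kind to the adjacent pole of $G$ in the direction of the origin, and a zero of the second kind to itself.
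 This proves the first claim.

 It follows that the product $\Pi$ over the zeros of $\Phi_\pm$ converges and obeys the bound in~\eqref{eqnProd}, so that it has exponential type zero.
 By Hadamard's theorem, $\Phi_\pm(z)=\E^{cz}\Pi(z)$ with a real constant $c$.
 On the line $z=(1+\I)x$, $x\in\R$, we have $|\Pi(z)\Pi(-z)|=\prod|1-z^2/\mu^2|\geq1$ and hence $\E^{cx}\leq|\Phi_\pm(z)\Pi(-z)|\leq\E^{o(|x|)}$ as $x\to\pm\infty$.
 Thus $c=0$.

 Finally, the zeros and poles of the rational function $z\Phi_{-,r}\Phi_{+,r}/W_r$ are those of $G$ in $[-r,r]$.
 They are simple and alternate, and the derivative at the origin is one, so this is a Herglotz--Nevanlinna function.
\end{proof}

\begin{lemma}\label{lemComp}
 Let $\tau_k$ be subsets of $\sigma$ such that every $\lambda\in\sigma$ lies in $\tau_k$ for all large $k$, and let $(\Phi_-^k,\Phi_+^k)$ be a solution for the set $\tau_k$ with data $\eta_k$.
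 If $\eta_k(\lambda)\to\eta(\lambda)$ for every $\lambda\in\sigma$, then a subsequence converges locally uniformly to a solution for $\sigma$ with data $\eta$.
 If there is only one such solution, then the whole sequence converges to it.
\end{lemma}

\begin{proof}
 All functions $\Phi_\pm^k$ obey the bound in~\eqref{eqnProd}.
 By Montel's theorem, a subsequence of the pairs converges locally uniformly, and the limits are real entire functions of exponential type zero.
 As the products over $\tau_k$ tend to $W$, the conditions (G) and (N) pass to the limit.
 So does (C), which we write as $\Phi_+^k(\lambda)=\eta_k(\lambda)^{-1}\Phi_-^k(\lambda)$ when $\eta(\lambda)=\infty$.
 The last claim follows by applying this to arbitrary subsequences.
\end{proof}

For the next two lemmas, suppose that $\sigma$ has a finite number $N$ of elements, and let $\hat\sigma=\sigma\cup\{\infty\}$.
For a real polynomial $P$ of degree at most $N$, we set
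\begin{align*}
 [P]_\lambda & = -\frac{P(\lambda)}{\lambda W'(\lambda)}, \quad \lambda\in\sigma, & [P]_\infty & = \lim_{z\to\infty}\frac{P(z)}{W(z)}.
\end{align*}
Expansion into partial fractions gives
\begin{align}\label{eqnPF}
 \frac{P(z)}{W(z)} & = P(0) + \sum_{\lambda\in\sigma} [P]_\lambda \frac{z}{\lambda-z}, & P(0) & = \sum_{\lambda\in\hat\sigma} [P]_\lambda,
\end{align}
and consequently
\begin{align*}
 \frac{1}{\im\, z}\, \im\biggl(\frac{zP(z)}{W(z)}\biggr) = [P]_\infty + \sum_{\lambda\in\sigma} [P]_\lambda\frac{\lambda^2}{|\lambda-z|^2}, \quad \im\, z>0.
\end{align*}
The right-hand side is non-negative for all such $z$ precisely when all coefficients $[P]_\lambda$ are non-negative.
In view of Lemma~\ref{lemProd}, the solutions of the coupling problem are therefore exactly the pairs of real polynomials that satisfy (C), (N) and
\begin{align}\label{eqnGfin}
 \deg \Phi_-\Phi_+ & \leq N, & [\Phi_-\Phi_+]_\lambda & \geq 0, \quad \lambda\in\hat\sigma.
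\end{align}
By~\eqref{eqnPF}, the numbers $[\Phi_-\Phi_+]_\lambda$, $\lambda\in\hat\sigma$, then add up to one.

\begin{lemma}\label{lemFin}
 The theorem holds when $\sigma$ is finite.
\end{lemma}

\begin{proof}
 Call a pair $(A,B)$ of real polynomials {\em coupled} if it satisfies (C).
 Coupled pairs form a vector space, and $A\tilde B-\tilde AB$ vanishes on $\sigma$ for any two of them, $(A,B)$ and $(\tilde A,\tilde B)$.
 By admissibility, a coupled pair with $\deg AB\leq N$ has $[AB]_\lambda\geq0$ for all $\lambda\in\sigma$.

 {\em Existence.}
 For every $n=-1,\ldots,N$, there is a coupled pair $(A_n,B_n)$ with
 \begin{align*}
  \deg A_n & \leq N-1-n, & \deg B_n & \leq n, & A_n(0)+B_n(0) & = 2,
 \end{align*}
 where a polynomial of negative degree is zero.
 For $n=-1$ and $n=N$ we take $(2W,0)$ and $(0,2W)$, respectively.
 For the other $n$, condition (C) amounts to $N$ homogeneous linear equations in $N+1$ coefficients and so has a nontrivial solution.
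 After dividing by a power of $z$, we may assume that $A_n(0)$ and $B_n(0)$ are not both zero.
 Since $[A_nB_n]_\infty=0$, we have $A_n(0)B_n(0)\geq0$ by~\eqref{eqnPF}.
 Thus $A_n(0)+B_n(0)\neq0$ and it remains to rescale.

 Because $B_{-1}(0)=0$ and $B_N(0)=2$, there is an $n$ with $B_{n-1}(0)<1\leq B_n(0)$.
 Choose $t\in[0,1]$ such that the coupled pair
 \begin{align*}
  (\Phi_-,\Phi_+) = (1-t)(A_{n-1},B_{n-1}) + t(A_n,B_n)
 \end{align*}
 has $\Phi_+(0)=1$.
 Then also $\Phi_-(0)=1$ and $\deg\Phi_-\Phi_+\leq N$, so only the sign of $[\Phi_-\Phi_+]_\infty$ is left to check.
 The polynomial $A_{n-1}B_n-A_nB_{n-1}$ has degree at most $N$ and vanishes on $\sigma$.
 It hence equals $cW$, and evaluation at zero gives $c=2B_n(0)-2B_{n-1}(0)>0$.
 Among the four products $A_iB_j$ with $i,j\in\{n-1,n\}$, only $A_{n-1}B_n$ can have degree $N$.
 Therefore,
 \begin{align*}
  [\Phi_-\Phi_+]_\infty = t(1-t)[A_{n-1}B_n]_\infty = t(1-t)c\geq0.
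 \end{align*}

 {\em Uniqueness.}
 Given two solutions $(\Phi_-,\Phi_+)$ and $(\Psi_-,\Psi_+)$, we write
 \begin{align*}
  P & = \Phi_-\Psi_+, & Q & = \Psi_-\Phi_+, & g_\lambda & = [\Phi_-\Phi_+]_\lambda, & h_\lambda & = [\Psi_-\Psi_+]_\lambda.
 \end{align*}
 Upon interchanging the solutions if necessary, we have $|P(x)|\leq|Q(x)|$ for all large real $x$.
 As $P$ and $Q$ agree on $\sigma$, the inequality
 \begin{align*}
  P^2\leq|PQ|=|\Phi_-\Phi_+|\,|\Psi_-\Psi_+|
 \end{align*}
 holds on $\sigma$ as well as for large real $x$.
 It shows that $\deg P\leq N$ and that $[P]_\lambda^2\leq g_\lambda h_\lambda$ for all $\lambda\in\hat\sigma$.
 Hence
 \begin{align*}
  1 = P(0) = \sum_{\lambda\in\hat\sigma}[P]_\lambda \leq \sum_{\lambda\in\hat\sigma}\sqrt{g_\lambda h_\lambda} \leq \sum_{\lambda\in\hat\sigma}\frac{g_\lambda+h_\lambda}{2} = 1.
 \end{align*}
 Equality forces $[P]_\lambda=g_\lambda=h_\lambda$ for all $\lambda\in\hat\sigma$.
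 By~\eqref{eqnPF}, this means that $\Phi_-\Psi_+=\Phi_-\Phi_+=\Psi_-\Psi_+$, so the solutions coincide.
\end{proof}

The following lemma is the key step.
It rests on the observation that for {\em nearby} solutions, both of the mixed products $P$ and $Q$ have degree at most $N$.

\begin{lemma}\label{lemLip}
 If $\sigma$ is finite, then the solutions $(\Phi_-,\Phi_+)$ and $(\Psi_-,\Psi_+)$ for admissible data $\eta$ and $\eta\E^f$ satisfy the estimate~\eqref{eqnLip}.
\end{lemma}

\begin{proof}
 We may assume that $\sigma$ is not empty.
 For $t\in[0,1]$, let $(\Phi_-^t,\Phi_+^t)$ be the solution with data $\eta\E^{tf}$.
 It depends continuously on $t$ by Lemma~\ref{lemComp} and Lemma~\ref{lemFin}.
 Fix $y\in\R$, denote the right-hand side of~\eqref{eqnLip} by $L$ and set
 \begin{align*}
  \rho(t) & = \frac{\Phi_-^t(\I y)}{\Phi_+^t(\I y)}, & g_\lambda^t & = [\Phi_-^t\Phi_+^t]_\lambda,
 \end{align*}
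 noting that $|\Phi_+^t(\I y)|\geq1$ by~\eqref{eqnProd}.

 Let $s\in[0,1]$.
 For all $t$ close to $s$, continuity of the coefficients guarantees that $\deg\Phi_\pm^s\leq\deg\Phi_\pm^t$.
 Thus the polynomials
 \begin{align*}
  P & = \Phi_-^s\Phi_+^t, & Q & = \Phi_-^t\Phi_+^s
 \end{align*}
 both have degree at most $\deg\Phi_-^t\Phi_+^t\leq N$.
 For $\lambda\in\sigma$, we have $[Q]_\lambda=\E^{(t-s)f(\lambda)}[P]_\lambda$ by (C), where both sides vanish if $\eta(\lambda)=\infty$.
 Together with $[P]_\lambda[Q]_\lambda=g_\lambda^sg_\lambda^t$, this gives
 \begin{align*}
  \bigl|[Q-P]_\lambda\bigr| = 2\,\biggl|\sinh\frac{(t-s)f(\lambda)}{2}\biggr| \sqrt{g_\lambda^sg_\lambda^t}, \quad \lambda\in\sigma.
 \end{align*}
 We now apply~\eqref{eqnPF} to $Q-P$, which vanishes at zero.
 Since $|\lambda-\I y|\geq|\lambda|$ and $\sum_{\lambda\in\sigma}\sqrt{g_\lambda^sg_\lambda^t}\leq1$, we obtain
 \begin{align*}
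  |\rho(t)-\rho(s)| = \biggl|\frac{Q(\I y)-P(\I y)}{\Phi_+^s(\I y)\Phi_+^t(\I y)}\biggr| \leq |y\,W(\I y)| \max_{\lambda\in\sigma} \frac{2}{|\lambda|}\biggl|\sinh\frac{(t-s)f(\lambda)}{2}\biggr|.
 \end{align*}
 It follows that $\limsup_{t\to s}|\rho(t)-\rho(s)|/|t-s|\leq L$ for every $s\in[0,1]$.
 For any $L'>L$, the largest $s\in[0,1]$ with $|\rho(s)-\rho(0)|\leq L's$ must therefore be $s=1$.
 Hence $|\rho(1)-\rho(0)|\leq L$.
\end{proof}

We now return to general sets $\sigma$.

\begin{proof}[Proof of uniqueness]
 Let $(\Phi_-,\Phi_+)$ and $(\Psi_-,\Psi_+)$ be solutions with the same admissible data $\eta$.
 In the sums below, $\mu$ runs over the zeros of $\Phi_-\Phi_+\Psi_-\Psi_+$, so that $\sum_\mu|\mu|^{-1}<\infty$ by Lemma~\ref{lemProd}.

 {\em Step 1; truncation.}
 Let $r>0$.
 The tails $T_\pm=\Phi_\pm/\Phi_{\pm,r}$ of the products in~\eqref{eqnProd} are positive on $[-r,r]$.
 By Lemma~\ref{lemProd}, the pair $(\Phi_{-,r},\Phi_{+,r})$ thus solves the coupling problem for $\sigma_r$ with the admissible data $\eta T_+/T_-$.
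 The same applies to $(\Psi_{-,r},\Psi_{+,r})$ with its own tails.
 The two sets of data differ by a factor $\E^{f}$, where
 \begin{align*}
  f(\lambda) = \sum_{|\mu|>r} \pm\log\biggl(1-\frac{\lambda}{\mu}\biggr), \quad \lambda\in\sigma_r,
 \end{align*}
 with a certain sign for each $\mu$.
 The power series of the logarithm shows that
 \begin{align*}
  \biggl|\frac{f(\lambda)}{\lambda}\biggr| \leq \varepsilon(r) := \sum_{|\mu|>r}\sum_{k=1}^\infty \frac{r^{k-1}}{k|\mu|^k}, \quad \lambda\in\sigma_r.
 \end{align*}
 As $|W_r(\I y)|\leq|W(\I y)|$, we infer from Lemma~\ref{lemLip} that
 \begin{align}\label{eqnTrunc}
  \biggl|\frac{\Psi_{-,r}(\I y)}{\Psi_{+,r}(\I y)} - \frac{\Phi_{-,r}(\I y)}{\Phi_{+,r}(\I y)}\biggr| \leq |y\,W(\I y)|\,\varepsilon(r), \quad y\in\R.
 \end{align}

 {\em Step 2; the quotients agree.}
 Integrating term by term, we find that
 \begin{align*}
  \frac{1}{R}\int_0^R\varepsilon(r)\,dr = \frac{1}{R}\sum_\mu\sum_{k=1}^\infty\frac{1}{k^2}\min\biggl(1,\frac{R}{|\mu|}\biggr)^k \leq \frac{\pi^2}{6}\sum_\mu\min\biggl(\frac{1}{R},\frac{1}{|\mu|}\biggr).
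 \end{align*}
 The right-hand side tends to zero as $R\to\infty$ by dominated convergence.
 Hence there are radii $r_j\to\infty$ with $\varepsilon(r_j)\to0$.
 Passing to the limit in~\eqref{eqnTrunc} along them shows that $\Psi_-/\Psi_+=\Phi_-/\Phi_+$ on the imaginary axis and thus everywhere.

 {\em Step 3; the solutions agree.}
 By the previous step, $q=\Psi_+/\Phi_+=\Psi_-/\Phi_-$ is a real meromorphic function such that the Herglotz--Nevanlinna functions $G=z\Phi_-\Phi_+/W$ and $H=z\Psi_-\Psi_+/W$ are related by $H=q^2G$.
 So $G$ and $H$ have the same sign on the real line, apart from a discrete set.
 The zeros of either function are precisely the points where its sign changes from minus to plus, and the poles are those where it changes from plus to minus.
 Hence $G$ and $H$ have the same zeros and the same poles, all of them simple, and $q$ has neither zeros nor poles.
 This means that $\Phi_\pm$ and $\Psi_\pm$ have the same zeros, and they are equal by~\eqref{eqnProd}.
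\end{proof}

\begin{proof}[Proof of existence]
 For each positive integer $k$, the restriction of $\eta$ to the finite set $\sigma_k$ is admissible, so Lemma~\ref{lemFin} provides a solution for $\sigma_k$ with these data.
 By Lemma~\ref{lemComp}, a subsequence of these solutions converges to a solution for $\sigma$ with data $\eta$.
\end{proof}

\begin{proof}[Proof of stability]
 Given uniqueness, part (i) is Lemma~\ref{lemComp} with $\tau_k=\sigma$.
 By the same lemma, the solutions for $\sigma_k$ with the restrictions of $\eta$ and $\eta\E^f$ as data converge to $(\Phi_-,\Phi_+)$ and $(\Psi_-,\Psi_+)$, respectively.
 Part (ii) follows by applying Lemma~\ref{lemLip} to them and letting $k\to\infty$.
\end{proof}

\end{document}
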